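\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Chat}{\hat{\mathbb{C}}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A short proof of the uniqueness of hairy Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheraghi and Pedramfar proved that the plane contains only one hairy Cantor set, up to ambient
homeomorphism. We give a short and self-contained proof of their theorem, and of their
characterisation of this set as a metric space. One length--area estimate replaces the theory of
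prime ends and the Gehring--Hayman theorem, and a base curve is obtained from a single induction.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A hairy Cantor set consists of a Cantor set in the plane and a family of disjoint arcs growing out of
it, each arc hidden on both sides by the others. Cheraghi and Pedramfar \cite{CP} described these sets
by six axioms, and showed that the axioms determine both the set and its position in the plane.
The purpose of this paper is to prove that result by simpler means.

We first recall the model sets. For a Cantor set $C$ and a function $l:C\to[0,\infty)$, write
\[X_l=\{(x,y)\mid x\in C,\ 0\le y\le l(x)\}.\]

\begin{defn}\label{D:straight}
Let $C\subset\RR$, and put $l=0$ on $\RR\setminus C$. Then $X_l$ is a \textbf{straight hairy Cantor
set} when
\begin{itemize}
\item[(i)] $l$ is positive on a dense subset of $C$;
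\item[(ii)] $\limsup_{t\to x^-}l(t)=l(x)=\limsup_{t\to x^+}l(t)$ for every $x\in\RR$.
\end{itemize}
\end{defn}

In \cite{CP}, condition (ii) is written separately for the end points of the gaps of $C$, where it
says that all three quantities vanish. Two subsets of the plane are \textbf{ambiently homeomorphic}
if some homeomorphism of the plane carries one onto the other.

\begin{thm}[\cite{CP}]\label{T:straight}
Any two straight hairy Cantor sets are ambiently homeomorphic.
\end{thm}

The axioms concern a compact metric space $X$, which in $A_5$ is a subset of the plane.
\begin{itemize}
\item[($A_1$)] The components of $X$ are points and Jordan arcs.
\item[($A_2$)] The union of the point components has as its closure a Cantor set $B$.
\item[($A_3$)] Each arc component contains exactly one point of $B$, and that is an end point of the arc.
\item[($A_4$)] The arc $S(x)\subset X$ which joins $x$ to $B$ depends continuously on $x\in X$ in the
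Hausdorff metric. Here $S(x)=\{x\}$ for $x\in B$.
\item[($A_5$)] If a point of an arc component is accessible from $\RR^2\setminus X$, that is, if a curve in
$\RR^2\setminus X$ converges to it, then it is an end point of that component.
\item[($A_6$)] The closure of $X\setminus B$ is $X$.
\item[($A_6'$)] Every point of $X$ is a limit of end points of arc components.
\end{itemize}

\begin{thm}[\cite{CP}]\label{T:abstract}
Every compact metric space with properties $A_1$--$A_4$ and $A_6'$ is homeomorphic to a straight hairy
Cantor set.
\end{thm}

\begin{thm}[\cite{CP}]\label{T:plane}
Every compact subset of the plane with properties $A_1$--$A_6$ is ambiently homeomorphic to a straight
hairy Cantor set.
\end{thm}

The sets in Theorem~\ref{T:plane} are the \textbf{hairy Cantor sets}. Theorems~\ref{T:straight}
and~\ref{T:plane} together give the main result: \emph{any two hairy Cantor sets are ambiently
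homeomorphic}.

We keep the plan of \cite{CP}, which is to pass a curve through $B$, to prolong the components of $X$ by
conformal rays, and to measure height with a Whitney map \cite{Wh}. The simplifications are in the
three steps which carry the work.

The main one concerns the rays. In \cite{CP} their landing is derived from a study of prime ends,
and their continuity from a separate case analysis using the Gehring--Hayman theorem. Here both follow from
Lemma~\ref{L:key}: through any point of the complement close to $x\in X$ passes a short crosscut, and all
that it cuts off is close to $S(x)$. The crosscut comes from the classical length--area method;
compare Wolff's lemma in \cite[Section~2.2]{Po}.

The curve through $B$ is obtained, as in \cite{CP}, by thickening trees in nested domains. We do not need
these domains to be simply connected, to have disjoint closures, or to have accessible boundary points
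other than one mark. That $X$ does not disconnect them is proved in one paragraph, by gluing
logarithms. As the next domains are fixed only after the tree is drawn, they never have to be
corrected.

Finally, Theorem~\ref{T:straight} uses the back-and-forth choice of partitions from \cite{CP}. We observe
that it leads directly to a map $(x,y)\mapsto(\psi(x),e^{r(x)}y)$, so no infinite composition of plane
homeomorphisms is required. The same argument proves Theorem~\ref{T:abstract}.

Hairy Cantor sets were introduced to describe attractors of infinitely renormalisable holomorphic maps.
Their closest predecessors are the hairy arcs of Aarts and Oversteegen \cite{AO}, who proved that all
one-sided hairy arcs are ambiently homeomorphic; see also \cite[Section~2]{BJR}. There the base curve
is part of the data. Theorem~\ref{T:abstract} is closely related to the uniqueness of the Lelek fan, due
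to Charatonik \cite{Ch} and to Bula and Oversteegen \cite{BO}; this relation is discussed in \cite{CDV}.
None of these results, and no statement of \cite{CP}, is used below.

We identify $\RR^2$ with $\CC$, and write $\HH$ for the open upper half-plane and $\Chat$ for the sphere.
Apart from the Riemann mapping theorem, the reflection principle, Tietze's theorem and invariance of
domain, we rely on three classical facts of plane topology; see \cite{Ei} and \cite[Chapter~X]{Ku}.
\begin{itemize}
\item[(E)] (Eilenberg) Let $p\ne q$ be in $\CC$, and let $E\subset\Chat\setminus\{p,q\}$ be compact. Then
$p$ and $q$ are in the same component of $\Chat\setminus E$ if and only if $(z-p)/(z-q)$ has a
continuous logarithm on $E$.
\item[(J)] (Janiszewski) If two compact sets in $\Chat$ have connected intersection, and neither separates
$p$ from $q$, then their union does not separate $p$ from $q$.
\item[(S)] (Schoenflies) Any Jordan curve in $\Chat$ is mapped onto a circle by a homeomorphism of $\Chat$.
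Any Jordan arc in $\CC$ is mapped onto a segment by a homeomorphism of $\CC$.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Straight hairy Cantor sets}

This section contains the proof of Theorem~\ref{T:straight}. We begin with an example, essentially that of
\cite{CP}, which is needed only for Theorem~\ref{T:abstract}.

\begin{lem}\label{L:example}
Straight hairy Cantor sets exist.
\end{lem}

\begin{proof}
Realise $C=\prod_{n\ge1}\{-n,\dots,n\}$, with the lexicographic order, as a Cantor set in $\RR$, and let
\[l(x)=\prod_{n\ge1}\Big(1-\frac{|x_n|}{n+1}\Big).\]
This function is positive at the sequences which are eventually zero, and these are dense. It is upper
semi-continuous, being a decreasing limit of continuous functions on $C$. This gives (ii) wherever $l(x)=0$.
If $l(x)>0$, the factors tend to $1$. For large $n$ we may then replace $x_n$ by $x_n\pm1$, which changes
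the $n$th factor by $1/(n+1)$. The resulting points tend to $x$ from both sides, and their
values tend to $l(x)$.
\end{proof}

Let $X_l$ be a straight hairy Cantor set over $C$. A \textbf{block} is a non-empty set
$I=C\cap(u,v)$ with $u,v\notin C$. As $l$ is upper semi-continuous, it has a maximum $M(I)$ on $I$, and
$M(I)>0$ by (i).

\begin{lem}\label{L:split}
Let $I$ be a block, let $\eps>0$, and let $a_1,\dots,a_k$ be positive numbers with maximum $1$.
Then $I$ can be partitioned into blocks $I_1<\dots<I_k$ such that
\[\Big|\log\frac{M(I_j)}{a_jM(I)}\Big|<\eps,\qquad 1\le j\le k.\]
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=1$ being trivial. Reflecting the line if necessary, assume that
$\max(a_2,\dots,a_k)=1$. Write $I=C\cap(u,v)$ with $u,v\notin C$, and choose $m\in I$ with $l(m)=M(I)$.
By (ii), the non-decreasing function $f(x)=\max_{[u,x]}l$ has no jumps, so it goes continuously from
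$f(u)=0$ to $f(m)=M(I)$. Since $C$ is nowhere dense, there is $x\in(u,m)\setminus C$ with $f(x)$ as close
as we wish to $a_1M(I)$. Take $I_1=C\cap(u,x)$. The block $I\setminus I_1$ contains $m$, so it still has
maximum $M(I)$, and we apply the induction hypothesis to it.
\end{proof}

\begin{propo}\label{P:match}
Let $X_l$ and $X_{l'}$ be straight hairy Cantor sets over $C$ and $C'$. There are an increasing
homeomorphism $\psi:C\to C'$ and a continuous function $r:C\to\RR$ with $l'\circ\psi=e^r\,l$.
\end{propo}

\begin{proof}
Write $M'$ for the maxima of $l'$. We build successively finer partitions $\cP_n$ of $C$ and $\cP_n'$ of $C'$
into blocks, with order-preserving bijections $I\mapsto I'$ from $\cP_n$ to $\cP_n'$ which respect
inclusions. Given these, let $r_n:C\to\RR$ take the value $\log(M'(I')/M(I))$ on each $I\in\cP_n$.

Start with $\{C\}$ and $\{C'\}$. If $n$ is even, cut each $I\in\cP_n$ into blocks $I_1<\dots<I_k$ of
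diameter less than $2^{-n}$, and cut $I'$ by Lemma~\ref{L:split}, with $a_j=M(I_j)/M(I)$ and
$\eps=2^{-n}$. If $n$ is odd, do the same with the two sides exchanged. In both cases
$|r_{n+1}-r_n|<2^{-n}$, so $r_n$ converges uniformly to a continuous function $r$.

The meshes tend to zero on both sides, so the bijections define an increasing homeomorphism
$\psi:C\to C'$. If $x\in I_n\in\cP_n$ for all $n$, upper semi-continuity gives $M(I_n)\to l(x)$ and
$M'(I_n')\to l'(\psi(x))$. Now let $n\to\infty$ in $M'(I_n')=e^{r_n(x)}M(I_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:straight}]
Extend $\psi$ to an increasing homeomorphism of $\RR$, and $r$ to a continuous function on $\RR$, both
affine on each component of $\RR\setminus C$. Then $(x,y)\mapsto(\psi(x),e^{r(x)}y)$ is a homeomorphism
of the plane which maps $X_l$ onto $X_{l'}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
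\section{Heights and the base curve}

In this section $X$ is a compact metric space satisfying $A_1$--$A_4$. We call all its components,
including the points, \textbf{hairs}. The \textbf{base} $b(x)$ of $x\in X$ is the only point of
$S(x)\cap B$. The map $b:X\to B$ is continuous, because if $x_n\to x$, then by $A_4$ every limit point of
$b(x_n)$ lies in $S(x)\cap B$.

We measure height by a standard Whitney map; compare \cite[Exercise~4.33]{Na}. In a metric space with a
dense sequence $(q_n)_{n\ge1}$, put
\begin{equation}\label{E:mu}
\mu(A)=\sum_{n\ge1}2^{-n}\Big(\max_{a\in A}d(a,q_n)-\min_{a\in A}d(a,q_n)\Big)
\end{equation}
for non-empty compact sets $A$. This function is continuous in the Hausdorff metric, and vanishes on
single points. If $A\subsetneq A'$, then $\mu(A)<\mu(A')$: no term decreases, and the $n$th term
increases when $q_n$ is close enough to a point of $A'\setminus A$.

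\begin{propo}\label{P:height}
The space $X$ is homeomorphic to $X_l$ for an upper semi-continuous function $l:B\to[0,\infty)$.
\end{propo}

\begin{proof}
The continuous function $\mu(S(x))$ increases strictly from $0$ along each hair. So
$x\mapsto(b(x),\mu(S(x)))$ is a continuous injection of the compact space $X$ onto a set $X_l$. As $X_l$ is
compact, $l$ is upper semi-continuous.
\end{proof}

For the rest of the section let $X\subset\CC$. By $A_1$, it is nowhere dense. A \textbf{domain} is a
connected open subset of $\CC$.

\begin{lem}\label{L:connected}
Let $V$ be a domain such that $\eta\setminus V$ is connected or empty for every hair $\eta$. Then
$V\setminus X$ is connected.
\end{lem}

\begin{proof}
Take $p\ne q$ in $V\setminus X$, and put $f(z)=(z-p)/(z-q)$ and $F=\Chat\setminus V$. By (E), $f$ has a
continuous logarithm $L$ on $F$, and it suffices to extend this logarithm to $F\cup X$.

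On a hair $\eta$, the function $f$ has a continuous logarithm. Since $\eta\cap F$ is connected or empty, we
can choose it to agree with $L$ there. So $L$ extends to a logarithm on $F\cup\eta$. It extends further to a
neighbourhood of $F\cup\eta$: take any continuous extension $\tilde L$, and add the principal logarithm of
$fe^{-\tilde L}$. By compactness, this neighbourhood contains $b^{-1}(N)$ for some clopen set $N\subset B$
containing the base of $\eta$.

Finitely many of the sets $N$ cover $B$, and we may shrink them to disjoint clopen sets which still cover
$B$. Any two of the compact sets $F\cup b^{-1}(N)$ then meet exactly in $F$, so the logarithms on them fit
together.
\end{proof}

Call an open set $V\subset\CC$ \textbf{admissible} if $V\cap B$ is compact and $S(x)\subset V$ for all
$x\in V\cap X$. This is weaker than the notion with the same name in \cite{CP}. An admissible set stays
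admissible when a closed set disjoint from $X$ is removed. Its components are admissible, and only finitely
many of them meet $B$. Lemma~\ref{L:connected} applies to any admissible domain, since such a domain meets each
hair in an initial piece.

\begin{lem}\label{L:small}
Let $V$ be admissible and $\eps>0$. Then $V\cap B$ is covered by finitely many disjoint admissible domains
which lie in $V$ and have diameter less than $\eps$.
\end{lem}

\begin{proof}
The set $V\cap B$ is compact and totally disconnected, so it is covered by finitely many disjoint open sets
$N\subset V$ of diameter less than $\eps$. Each $N\cap B$ is compact. By $A_4$, the set
$\{x\in X\mid S(x)\not\subset N\}$ is closed. Removing it from $N$ leaves an admissible set containing
$N\cap B$. Take those components of these sets which meet $B$.
\end{proof}

\begin{propo}\label{P:base}
Some homeomorphism of $\CC$ maps $B$ into $\RR$ and $X\setminus B$ into $\HH$.
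\end{propo}

\begin{proof}
Translate $X$ into $\HH$. We shall push the real line towards $B$, without crossing $X$, until in the limit it
passes through $B$.

\medskip
\emph{Step 1. The induction.}
At stage $n$ we have a simple polygonal line $\gamma_n:\RR\to\CC$, equal to the identity outside $[-1,1]$,
such that $X$ lies in one component $\Omega_n$ of its complement. We also have a finite family $\cV_n$ of
disjoint admissible domains in $\Omega_n$, which cover $B$ and all meet $B$. Each $V\in\cV_n$ has a
\textbf{mark}, that is, a point $a_V\in\gamma_n(\RR)$ such that all points of $\Omega_n$ near $a_V$ belong
to $V$. Different domains necessarily have different marks. We start with $\gamma_0=\mathrm{id}$,
$\Omega_0=\HH$, $\cV_0=\{\HH\}$ and the mark $0$.

Let $V\in\cV_n$. Cover $V\cap B$ by domains $W_1,\dots,W_k$ as in Lemma~\ref{L:small}, with
$\eps=2^{-n-1}$. The open set $V\setminus X$ meets every $W_j$, and is connected by
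Lemma~\ref{L:connected}. Hence there is a finite polygonal tree which has $a_V$ as a leaf, otherwise lies in
$V\setminus X$, and meets every $W_j$. Thicken it to a closed polygonal disk $D_V$, disjoint from $X$, which
meets $\gamma_n(\RR)$ in a boundary arc $\gamma_n(J_V)$ and otherwise lies in $V$. Here $J_V$ is a closed
interval around $\gamma_n^{-1}(a_V)$, which may be taken as short as we wish. We take the intervals $J_V$,
$V\in\cV_n$, disjoint and of length less than $2^{-n}$.

On each $J_V$, let $\gamma_{n+1}$ run along the other arc of $\partial D_V$. Elsewhere let
$\gamma_{n+1}=\gamma_n$. Then $\Omega_{n+1}=\Omega_n\setminus\bigcup_V D_V$ contains $X$. The
\textbf{children} of $V$ are the components of the sets $W_j\setminus D_V$ which meet $B$, and
$\cV_{n+1}$ is the family of all children. These are finitely many disjoint admissible domains in
$\Omega_{n+1}$, and they cover $B$.

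It remains to mark them. A child $V'$ is a proper open subset of some connected set $W_j$, so it has a boundary
point $a\in W_j$. This point lies in $V\cap\partial D_V=\gamma_{n+1}(\operatorname{int}J_V)$. A small disk
about $a$ meets $\Omega_{n+1}$ in a sector. The sector lies in $W_j\setminus D_V$ and meets $V'$, so it
lies in $V'$. Thus $a$ is a mark for $V'$. At the next stage we can, and do, choose $J_{V'}\subset J_V$.

\medskip
\emph{Step 2. The limit.}
For $n\ge1$ and $V\in\cV_n$, both $\gamma_n(J_V)$ and $\gamma_{n+1}(J_V)$ lie in $\ol V$, whose diameter is
less than $2^{-n}$. So $\gamma_n$ converges uniformly to a curve $\gamma$.

Let $C=\bigcap_n\bigcup_{V\in\cV_n}J_V$, and consider the sequences $(V_n)_{n\ge0}$ in which $V_0=\HH$ and
$V_{n+1}$ is a child of $V_n$. They correspond bijectively to the points $s\in C$, by
$\{s\}=\bigcap_nJ_{V_n}$, and to the points $c\in B$, by $\{c\}=\bigcap_n(V_n\cap B)$. Since
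$\gamma_n(s)\in\ol{V_n}$, we have $\gamma(s)=c$. Hence $\gamma$ maps $C$ bijectively onto $B$. For
$s\notin C$ the sequence $\gamma_n(s)$ is eventually constant, so $\gamma$ maps $\RR\setminus C$
injectively into $\CC\setminus X$. Therefore $\omega=\gamma(\RR)\cup\{\infty\}$ is a Jordan curve, and
$\omega\cap X=B$.

Let $p\neq q$ be in $X\setminus B$, and put $f(z)=(z-p)/(z-q)$. As $p,q\in\Omega_n$, the loop
$f\circ\gamma_n$, closed up at $\infty$, has winding number zero about $0$, by (E). By uniform convergence
the same is true of $f\circ\gamma$. By (E) again, $\omega$ does not separate $p$ from $q$. So
$X\setminus B$ lies on one side of $\omega$. By (S), a homeomorphism of $\Chat$ fixing $\infty$ maps
$\omega$ onto $\RR\cup\{\infty\}$ and that side onto $\HH$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniformisation by conformal rays}

We now prove Theorem~\ref{T:plane}. Let $X$ be a hairy Cantor set. By Proposition~\ref{P:base}, we may assume
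that $B\subset\RR$ and $X\setminus B\subset\HH$. Put
\[K=X\cup\RR,\qquad U=\HH\setminus X.\]
We count each $x\in\RR\setminus B$ as a further hair, with $b(x)=x$ and $S(x)=\{x\}$. Then $b$ and $S$
are continuous on $K$, since they are continuous on the closed sets $X$ and $\RR$.

By Lemma~\ref{L:connected}, applied to $\HH$, the set $U$ is a domain. Its boundary is $K$, and it is simply
connected because $\Chat\setminus U$ is connected. As $U$ coincides with $\HH$ near $\infty$, the Riemann
mapping theorem and the reflection principle give a conformal map $\Phi$ of $\HH$ onto $U$ such that
$\Phi(w)\to\infty$ if and only if $w\to\infty$. In particular, $\Phi$ and $\Phi^{-1}$ preserve
boundedness.

A \textbf{box} is a bounded rectangle $Q=(u,v)\times(0,t)$ such that $\Phi$ has a limit along each
vertical side, as we go down to $\RR$. Its \textbf{rim} is the closure of $\Phi(\partial Q\cap\HH)$. The
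two limits, which may coincide, are the \textbf{ends} of the rim. They lie in $K$, and the rest of the rim
lies in $U$.

\begin{lem}\label{L:rim}
To each $w=s+it\in\HH$ one can assign a box $Q(w)=(u,v)\times(0,t)$, with $s-t<u<s<v<s+t$, such that the
length of its rim tends to $0$ as $t\to0$, uniformly for bounded $s$.
\end{lem}

\begin{proof}
Let $A$ be the integral of $|\Phi'|^2$ over $P=(s-2t,s+2t)\times(0,2t)$. On a bounded open subset of $\HH$
the integral of $|\Phi'|^2$ is finite, being the area of the image. So $A\to0$ as $t\to0$, uniformly for
bounded $s$. By the Cauchy--Schwarz inequality,
\[\frac1t\int_s^{s+t}\!\!\int_0^t|\Phi'(x+iy)|\,dy\,dx\le\sqrt A.\]
Hence we can choose $v\in(s,s+t)$ such that the image of the right side has length at most $\sqrt A$. Choose
$u$ in the same way. These images have finite length, so $Q(w)$ is a box. For $\zeta$ on the top side, the
open disk of radius $t$ about $\zeta$ lies in $P$, and the mean value inequality gives
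$\pi t^2|\Phi'(\zeta)|^2\le A$. So the whole rim has length at most $4\sqrt A$.
\end{proof}

\begin{lem}\label{L:enclose}
Let $Q$ be a box with rim $\Gamma$, and let $T\subset K$ be a compact connected set containing the ends of
$\Gamma$. Then $\ol{\Phi(Q)}$ does not meet the unbounded component of $\CC\setminus(\Gamma\cup T)$.
\end{lem}

\begin{proof}
Take $p\in\Phi(Q)$, and take $q\in U$ outside a disk containing $\Phi(Q)\cup\Gamma\cup T$. The compact sets
$\Chat\setminus U$ and $\Gamma\cup T$ have the connected intersection $T$. Their union separates $p$ from
$q$, since $\Phi(Q)$ is a component of $U\setminus\Gamma$. The first set does not separate them. By (J), the
second does. So the unbounded component misses $\Phi(Q)$, and being open, it misses the closure.
\end{proof}

The next lemma is the central point of the proof.

\begin{lem}\label{L:key}
If $\Phi(w_n)\to x\in K$, then every neighbourhood of $S(x)$ contains $\ol{\Phi(Q(w_n))}$ for all large
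$n$.
\end{lem}

\begin{proof}
The sequence $w_n$ is bounded, and $\operatorname{Im}w_n\to0$. The rim $\Gamma_n$ of $Q(w_n)$ passes through
$\Phi(w_n)$, so by Lemma~\ref{L:rim} it shrinks to $x$. In particular its ends $e_n$ and $e_n'$ tend to $x$.
Let $T_n$ be the union of $S(e_n)$, $S(e_n')$, and the real segment between $b(e_n)$ and $b(e_n')$. By the
continuity of $S$ and $b$ on $K$, the sets $\Gamma_n\cup T_n$ converge to $S(x)$.

By (S), the set $S(x)$ has arbitrarily small neighbourhoods $N$ which are closed Jordan disks. For large $n$
we have $\Gamma_n\cup T_n\subset N$. As $\CC\setminus N$ is connected and unbounded,
Lemma~\ref{L:enclose} gives $\ol{\Phi(Q(w_n))}\subset N$.
\end{proof}

For $s\in\RR$, the \textbf{ray} at $s$ is the curve $t\mapsto\Phi(s+it)$, $t>0$. Let $I(s)$ be the set of
all limit points of $\Phi(w)$ as $w\to s$ in $\HH$. The sets $I(s)$ are non-empty, and their union is
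$\partial U=K$. Since $Q(s+it)$ contains all points of $\HH$ near $s$,
\begin{equation}\label{E:cluster}
I(s)\subset\ol{\Phi(Q(s+it))}\qquad\text{for all }t>0.
\end{equation}

\begin{propo}\label{P:rays}
For every $s\in\RR$, the limit $p(s)=\lim_{t\to0}\Phi(s+it)$ exists, and $I(s)=S(p(s))$. The map
$s\mapsto I(s)$ is a bijection from $\RR$ onto the set of hairs of $K$.
\end{propo}

\begin{proof}
Let $x$ be a limit point of the ray at $s$ as $t\to0$. By \eqref{E:cluster} and Lemma~\ref{L:key},
$I(s)\subset S(x)$. If $x'$ is also such a limit point, then $x'\in S(x)$ and $x\in S(x')$, and so $x=x'$.
Thus $p(s)$ exists, and $I(s)\subset S(p(s))$.

Next we show that different rays land on different hairs. Suppose that $u<v$ and that $p(u)$ and $p(v)$ lie
on one hair $\eta$. The set $\CC\setminus(U\cup\eta)$ consists of the open lower half-plane and the other
hairs. It is therefore connected and unbounded, and it misses $\eta$ and the rim of the box
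$(u,v)\times(0,1)$. By Lemma~\ref{L:enclose} with $T=\eta$, we get $p(s)\in\eta$ for all $s\in(u,v)$. These
points are accessible along their rays, so by $A_5$ the function $p$ takes at most two values on $(u,v)$.

Fix $s\in(u,v)$ and let $t\to0$. The rim of $Q(s+it)$ shrinks to $p(s)$, and its ends are eventually values
of $p$ on $(u,v)$. So for small $t$ both ends equal $p(s)$. Now \eqref{E:cluster} and
Lemma~\ref{L:enclose}, with $T=\{p(s)\}$, give $I(s)=\{p(s)\}$. Hence $\Phi$ extends continuously to
$(u,v)$, and having at most two values there, it is constant on $(u,v)$. By the reflection principle $\Phi$
is constant, a contradiction.

Thus the sets $I(s)$ lie in different hairs. As they cover $K$, each is a whole hair, and every hair occurs.
The inclusion $I(s)\subset S(p(s))$ is then an equality.
\end{proof}

The hair $I(s)$, followed by the ray at $s$, is therefore a simple curve which starts on $\RR$, continues in
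$\HH$, and tends to $\infty$. We call it a \textbf{leaf}. The leaves partition $\ol\HH=\HH\cup\RR$. For
$z\in\ol\HH$, let $b(z)$ be the initial point of the leaf through $z$, and let $S(z)$ be the part of that
leaf from $b(z)$ to $z$. On $K$ this agrees with the earlier notation.

\begin{propo}\label{P:continuous}
The maps $b$ and $S$ are continuous on $\ol\HH$.
\end{propo}

\begin{proof}
Let $z_n\to z$, and let $N$ be a compact neighbourhood of $S(z)$. We claim that $S(z_n)\subset N$ for large
$n$. For the terms $z_n$ which lie in $K$ this follows from the continuity of $S$ on the closed set $K$, so
assume that $z_n=\Phi(s_n+it_n)$.

If $z\in K$, the claim follows from Lemma~\ref{L:key}, since
$S(z_n)\subset\ol{\Phi(Q(s_n+it_n))}$ by \eqref{E:cluster}. If $z=\Phi(s+it)$, then $S(z)$ is the set of all
limit points of $\Phi(w)$ as $w\in\HH$ approaches the segment $[s,s+it]$. So $\Phi(O\cap\HH)\subset N$ for
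some open set $O$ containing this segment. For large $n$ we have $[s_n,s_n+it_n]\subset O$, and hence
$S(z_n)\subset N$. This proves the claim.

Since $b(z)$ is the only real point of $S(z)$, the claim gives $b(z_n)\to b(z)$. It also shows that the sets
$S(z_n)$ are uniformly bounded, and that the Hausdorff limit of any convergent subsequence is a connected
subset of $S(z)$. That limit contains both $b(z)$ and $z$, so it is $S(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:plane}]
Let $\mu$ be the function \eqref{E:mu} for the metric space $\CC$, and define
\[\Psi(z)=\begin{cases} b(z)+i\,\mu(S(z)) & \text{if }\operatorname{Im}z\ge0,\\
z & \text{if }\operatorname{Im}z\le0.\end{cases}\]
The two formulas agree on $\RR$, so $\Psi$ is continuous by Proposition~\ref{P:continuous}. Along a leaf,
$\mu(S(z))$ increases strictly from $0$. It tends to $\infty$, as the first term of \eqref{E:mu} already does. Hence
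$\Psi$ maps the leaf starting at $c\in\RR$ bijectively onto $\{c\}\times[0,\infty)$. Thus $\Psi$ is a
continuous bijection of $\CC$, and by invariance of domain it is a homeomorphism.

Each hair is an initial part of its leaf, so $\Psi(X)=X_l$ for some $l:B\to[0,\infty)$. Put $l=0$ off $B$.
Axiom $A_6$ gives condition (i) of Definition~\ref{D:straight}. Since $X_l$ is compact, both one-sided
upper limits of $l$ at any point $c$ are at most $l(c)$. Suppose that one of them is smaller, and choose $y$
strictly between it and $l(c)$. A short open horizontal segment on that side of $(c,y)$ then misses $X_l$.
So $\Psi^{-1}(c,y)$ is accessible from $\CC\setminus X$, although $0<y<l(c)$. This contradicts $A_5$, and
proves condition (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:abstract}]
Now let $X$ be a compact metric space satisfying $A_1$--$A_4$ and $A_6'$. By Proposition~\ref{P:height} we
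may assume that $X=X_l$, with $l:B\to[0,\infty)$ upper semi-continuous. Axiom $A_6'$ says that the points
$(c,0)$ and $(c,l(c))$ with $l(c)>0$ are dense in $X_l$. So for every non-empty clopen set $I\subset B$, the
maximum $M(I)$ of $l$ on $I$ is positive, and $l(I)$ is dense in $[0,M(I)]$.

Lemma~\ref{L:split} holds for $B$ if we call every non-empty clopen set a block and ignore the order. Indeed,
for $k\ge2$, renumber so that $a_k=1$. Choose $c\in I$ with $l(c)<M(I)$ and $l(c)$ close to $a_1M(I)$.
On a small clopen neighbourhood $I_1\subset I$ of $c$, the maximum is close to $l(c)$, and less than $M(I)$.
Then $M(I\setminus I_1)=M(I)$, and we continue by induction.

Let $X_{l'}$ be the straight hairy Cantor set of Lemma~\ref{L:example}, and $C'$ its Cantor set. The proof of
Proposition~\ref{P:match}, with the order on $B$ ignored, gives a homeomorphism $\psi:B\to C'$ and a
continuous $r:B\to\RR$ with $l'\circ\psi=e^r\,l$. Then $(c,y)\mapsto(\psi(c),e^{r(c)}y)$ is a homeomorphism
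of $X_l$ onto $X_{l'}$.
\end{proof}

\begin{thebibliography}{BJR12}

\bibitem[AO93]{AO}
J.~M. Aarts and L.~G. Oversteegen, \emph{The geometry of Julia sets},
Trans. Amer. Math. Soc. \textbf{338} (1993), 897--918.

\bibitem[BJR12]{BJR}
K.~Bara\'nski, X.~Jarque and L.~Rempe, \emph{Brushing the hairs of transcendental entire functions},
Topology Appl. \textbf{159} (2012); arXiv:1101.4209.

\bibitem[BO90]{BO}
W.~D. Bula and L.~G. Oversteegen, \emph{A characterization of smooth Cantor bouquets},
Proc. Amer. Math. Soc. \textbf{108} (1990), 529--534.

\bibitem[Cha89]{Ch}
W.~J. Charatonik, \emph{The Lelek fan is unique}, Houston J. Math. \textbf{15} (1989), 27--34.

\bibitem[CP22]{CP}
D.~Cheraghi and M.~Pedramfar, \emph{Hairy Cantor sets}, Adv. Math. \textbf{398} (2022);
arXiv:1907.03349.

\bibitem[\v{C}DV26]{CDV}
J.~\v{C}in\v{c}, U.~B. Darji and B.~Vejnar, \emph{From dust to fences: lifting Cantor dynamics},
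arXiv:2604.07088 (2026).

\bibitem[Eil36]{Ei}
S.~Eilenberg, \emph{Transformations continues en circonf\'erence et la topologie du plan},
Fund. Math. \textbf{26} (1936), 61--112.

\bibitem[Kur68]{Ku}
K.~Kuratowski, \emph{Topology, Vol.~II}, Academic Press, New York, 1968.

\bibitem[Nad92]{Na}
S.~B. Nadler, Jr., \emph{Continuum theory: an introduction}, Marcel Dekker, New York, 1992.

\bibitem[Pom92]{Po}
Ch.~Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, Berlin, 1992.

\bibitem[Whi33]{Wh}
H.~Whitney, \emph{Regular families of curves}, Ann. of Math. (2) \textbf{34} (1933), 244--270.

\end{thebibliography}
\end{document}
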